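# Onset and Amount of Chaos in a Slowly Driven Nonlinear Pendulum – A Sharp Formula for the Topological Entropy

Claude

*Autonomous unpublished manuscript*

**Abstract**

The damped driven pendulum is a standard example of a chaotic system, but rigorous studies have mostly shown that chaos is present without determining how much of it there is. In this work we find both its onset and its amount when the driving frequency $\Omega$ is small, with no smallness assumption on the damping $q$ or the amplitude $F$. Let $F_T(q)$ be Tricomi's threshold for rotation under a constant torque, and suppose that $F_T<1$. For $F<F_T$, every motion converges to one of two periodic motions. For every $F>F_T$, the pendulum is chaotic. For $F_T<F<1$, the topological entropy per driving period is $2\ln(2I/\Omega)+o(1)$, where $I$ is an explicit integral of the rotation frequency under constant torque. The proofs use no computer assistance.

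## 1. INTRODUCTION

The topological entropy of a system is the exponential rate at which the number of its distinguishable motions grows with time. We call a system chaotic when this rate is positive. Ehwerhemuepha and Akpojotor (2013) plotted motions of the damped driven pendulum and concluded that a nonzero drive produces chaos, with the required amplitude depending on the damping. Such plots cannot establish which amplitude is required, or how large the entropy then becomes.

The rigorous literature gives partial answers. There is no chaos for damping $q>2$ (Levi 1988; Qian et al. 1988). Melnikov's method gives horseshoes when the damping and the drive are both small (see Bartuccelli et al. 1986). For $q=0.1$ with unit amplitude and frequency, Hubbard (1999) described a horseshoe with three symbols, and Bánhelyi et al. (2008) verified it by computer. More recently, Capiński et al. (2026) verified rotational horseshoes in the undamped pendulum.

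The closest work concerns slowly varying systems, in which a saddle connection of the system with frozen coefficients gives rise to transverse connections and symbolic dynamics (Kurland and Levi 1988; Battelli and Palmer 1993; Gedeon et al. 2002). For the Josephson junction, which obeys the pendulum equation, homoclinic structures and the onset of chaos were studied by Belykh et al. (1977) and by Kautz and Macfarlane (1986). In the light of these works, the existence of some horseshoe for $F_T<F<1$ is to be expected.

The purpose of this study is to determine the entropy itself, with an error that tends to zero. To the best of our knowledge, matching upper and lower bounds have not been obtained before for this equation. The upper bound is the harder part, since it must account for all motions and must hold at parameters where these are not hyperbolic.

Section 2 sets up the model. Section 3 develops a method for counting its periodic motions. The theorem is stated and proved in section 4, and section 5 summarizes its scope.

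## 2. THE SLOWLY DRIVEN NONLINEAR PENDULUM

In units where $g/L=1$, the equation of motion is

$$\ddot\theta+q\dot\theta+\sin\theta=F\sin\Omega t,\qquad q>0. \tag{1}$$

The state $(\theta\bmod 2\pi,\dot\theta)$ lies on a cylinder. Every solution enters the strip $|\dot\theta|\le V=(2+F)/q$ and stays there. Let $P$ be the map that advances states from time $0$ to time $2\pi/\Omega$, and let $h$ be its topological entropy on its maximal compact invariant set.

We call $\tau=\Omega t$ the slow time. Throughout, $\Omega$ is sufficiently small, and $c,C$ are positive constants depending only on $q$ and $F$. Terms $o(1)$ tend to zero with $\Omega$, uniformly over the solutions considered.

Freezing the torque at a value $f$ gives

$$\ddot\theta+q\dot\theta+\sin\theta=f. \tag{2}$$

We use the following classical facts for $f\ge0$ (Tricomi 1933; Urabe 1955; Levi et al. 1978). Negative torques follow by reflection.

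- For $f<1$ there is a sink at $\arcsin f$ and a saddle at $\pi-\arcsin f$. The saddle has eigenvalues $\lambda>0$ and $-(\lambda+q)$. Its two unstable branches are the forward and backward *separatrices*. The backward one tends to the sink.
- There is a threshold $F_T(q)\in(0,1]$ such that a nonconstant periodic orbit exists exactly when $f>F_T$. This *running orbit* is unique and exponentially stable, and $\dot\theta>0$ on it. Its number of turns per unit time, $\nu(f)$, is continuous when extended by $0$ for $f\le F_T$.
- The forward separatrix tends to the sink for $f<F_T$. If $F_T<1$, it is a homoclinic loop for $f=F_T$ and tends to the running orbit for $F_T<f<1$. In these last two cases $\dot\theta>0$ along it.
- One has $F_T<1$ exactly when $q<q_*$, where $q_*\approx1.19$. Also $F_T\sim4q/\pi$ as $q\to0$.

For $|f|<1$, the only solutions of (2) bounded on the cylinder for all time are the equilibria, the separatrices and the running orbit. This follows by applying the Poincaré–Bendixson theorem to the backward limit set. The sink and the running orbit attract, and the loop cannot be approached in backward time because the saddle has negative trace.

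When $F_T<1$ and $F>F_T$, we put

$$a=\arcsin\frac{F_T}{F},\qquad b=\begin{cases}\pi-a,&F<1,\\ \arcsin(1/F),&F\ge1,\end{cases}\qquad I=\int_a^b\nu(F\sin\tau)\,d\tau. \tag{3}$$

While the modulus of the torque stays below a constant less than $1$, a quadratic Lyapunov function of the sink defines a small moving ellipse, the *trap*. It is forward invariant for (1), and any two solutions inside it approach each other exponentially. For $F<1$, all trapped solutions therefore converge to one periodic solution. A solution that never enters the trap is called *free*.

**Lemma 1.** *Let $\Omega_k\to0$ and $\sup F_k<1$. Let $\theta_k$ be free solutions lying in the strip for $t\ge t_k-k$. Along a subsequence, $\theta_k(t_k+\cdot)$ converges on bounded intervals to a solution of (2) with $f=\lim F_k\sin\Omega_kt_k$. The limit is the saddle or, if $|f|\ge F_T$, possibly the running orbit or the separatrix in the direction of $f$.*

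*Proof.* By compactness and continuous dependence, a limit exists and is bounded for all time. It cannot tend to the sink, since $\theta_k$ would then be trapped. The list above leaves only the stated cases. ∎

To count turns, write $N(\sigma,\sigma')=\Omega[\theta(\sigma'/\Omega)-\theta(\sigma/\Omega)]/2\pi$.

**Lemma 2.** *For solutions in the strip and $0\le\sigma<\sigma'\le\pi$,*

$$-o(1)\le N(\sigma,\sigma')\le\int_\sigma^{\sigma'}\nu(F\sin\tau)\,d\tau+o(1).$$

*Suppose also that $F\sin\tau>F_T$ on a fixed interval $[\sigma,\sigma']$, and that at slow time $\sigma+o(1)$ the state lies in a fixed compact subset of the basin of the running orbit for $f=F\sin\sigma$. Then $N(\sigma,\sigma')$ equals the integral up to $o(1)$.*

*Proof.* The only recurrent orbits of (2) are equilibria and the running orbit. Hence every invariant probability measure gives $\dot\theta/2\pi$ a mean in $[0,\nu(f)]$. Limits of long time averages define invariant measures. So, given $\eta>0$, there is a duration over which all averages in the strip lie in $[-\eta,\nu(f)+\eta]$. By continuous dependence, the same holds for (1), with $2\eta$, when the torque is near $f$. Cover $[0,F]$ by finitely many such neighbourhoods, cut the time interval into the corresponding durations, and add.

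For the second statement, the running orbits form a compact exponentially stable family. The solution enters any prescribed thin tube around this family in bounded time and remains there (Pontryagin and Rodygin 1960). In the tube the averages are close to $\nu$. ∎

## 3. IMPLEMENTING THE ANALYTICAL APPROACH

We first choose coordinates near the saddle, for any $F<1$. The frozen saddle and its eigenvectors are holomorphic in a thin strip $|\operatorname{Im}\tau|<c$. In moving eigencoordinates $(u,s)$, Equation (1) has linear part $\operatorname{diag}(\lambda,-\lambda-q)$. The remainder is $O(|u|^2+|s|^2+\Omega)$, with Lipschitz constant $O(|u|+|s|+\Omega)$.

Perron's contraction argument, applied along each line $\operatorname{Im}\tau=\text{const}$, gives local stable and unstable manifolds. They are holomorphic graphs over a domain independent of $\Omega$, and they converge to the frozen ones as $\Omega\to0$. Straightening them gives

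$$\dot x=x\,\Lambda(x,y,\tau),\qquad \dot y=-y\,M(x,y,\tau). \tag{4}$$

The functions $\Lambda,M$ are holomorphic, uniformly bounded, and real for real arguments. At $x=y=0$ they tend to $\lambda$ and $\lambda+q$. Choose $\delta,\gamma>0$ and the complex strip so small that $\operatorname{Re}\Lambda,\operatorname{Re}M\ge c$ and $\operatorname{Re}(M/\Lambda)\ge1+2\gamma$ for $|x|,|y|\le2\delta$.

The real set $|x|,|y|\le\delta$ is the *box*. A solution that remains in it converges to the periodic *saddle solution* $x=y=0$. These choices are uniform for $F$ bounded away from $1$.

For the rest of this section, $F_T<F<1$. A *crossing* is a time at which either $\theta\equiv\pi/2$ and $\dot\theta>0$, or $\theta\equiv-\pi/2$ and $\dot\theta<0$. A *window* is a component of $\{\tau:|F\sin\tau|\ge F_T-\eta_0\}$. Here $\eta_0\in(0,F_T)$ is so small that the frozen forward separatrix reaches the next section $\theta\equiv\pi/2$ with positive speed whenever $F_T-\eta_0\le f\le F$. We describe windows of positive torque, the others being their mirror images.

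Put $E=\dot\theta^2/2$. Let $U(\tau)$ and $S(\tau)$ be the values of $E$ at which the unstable and stable manifolds of the saddle solution first meet the section with $\dot\theta>0$, at slow time $\tau$. The stable branch does meet it, because $f-\sin\theta<0$ between $\pi/2$ and the saddle. Both functions are holomorphic near the window and converge to their frozen values.

Along a frozen orbit with $\dot\theta>0$,

$$dE/d\theta=f-\sin\theta-q\sqrt{2E}. \tag{5}$$

Differentiating in $f$ at fixed $\theta$ gives $\frac d{dt}(e^{qt}\partial_fE)=e^{qt}\dot\theta$. Integrating along the two branches, we obtain for the frozen values

$$\partial_fU=\int_{-\infty}^0e^{qt}\dot\theta\,dt>0,\qquad \partial_fS=-\int_0^\infty e^{qt}\dot\theta\,dt<0.$$

The second integral converges, with no boundary term, because the stable rate is $\lambda+q$. Thus $D=U-S$ has exactly two zeros $\Omega t_-<\Omega t_+$ in each window. At both of them $|D'|\ge c$, and

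$$c\le\frac{D(\Omega t)}{\Omega\min(t-t_-,\,t_+-t)}\le C. \tag{6}$$

The *height* of a crossing at time $t$ is $z=E-S(\Omega t)$. By Lemma 1, each crossing of a free periodic solution has $z\ge-o(1)$ and occurs within $o(1/\Omega)$ of $[t_-,t_+]$, in a window of its own sign. By the same lemma, a free periodic solution without crossings stays in the box and is the saddle solution.

Put $\ell=\ln(1/\Omega)$.

**Lemma 3.** *There are constants $\rho<1$ and $z_0,T_0>0$ such that consecutive crossings $(t,z)$, $(t',z')$ of a free periodic solution obey the following rules.*

*(i) If $z=\Omega\zeta$ with $\zeta\ge2$, then $t'=t+T(t,\zeta)$ and $z'=\Omega Z(t,\zeta)$. The functions $T,Z$ are holomorphic for $\Omega\operatorname{Re}t$ in a window, $2\le\operatorname{Re}\zeta\le V^2/\Omega$ and $|\operatorname{Im}t|,|\operatorname{Im}\zeta|\le1$. There*

$$|T|\le C\ell,\quad |T_t|\le C\Omega\ell,\quad |T_\zeta|\le\frac C{|\zeta|},\quad |Z_t|\le C,\quad |Z_\zeta|\le\rho+\frac C{|\zeta|}.$$

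*(ii) If $|z|\le z_0$, then $z=A(t,t')$ and $z'=D(\Omega t')+B(t,t')$. The functions $A,B$ are holomorphic for $\Omega\operatorname{Re}t$, $\Omega\operatorname{Re}t'$ in windows, $\operatorname{Re}(t'-t)\ge T_0$ and $|\operatorname{Im}t|,|\operatorname{Im}t'|\le2$. They are positive for real times in the same window, and*

$$cw\le|A|\le Cw,\qquad |B|\le Cw^{1+\gamma},\qquad w=\exp\Big(-\int_{\operatorname{Re}t}^{\operatorname{Re}t'}\Lambda(0,0,\Omega s)\,ds\Big).$$

*(iii) If $z>0$, then $0\le z'-D(\Omega t')\le Cz^{1+\gamma}$ and $t'-t\ge c\ln(1/z)-C$.*

*Proof.* For small $|z|$, the solution follows the stable manifold to a face $y=\pm\delta$, which it meets at $x=x_{\rm in}$. It leaves the box through a face $x=\pm\delta$ with a small value $y=y_{\rm out}$. By Lemma 1, this happens inside a window whose sign is the direction of departure. The solution then follows the unstable manifold to its next crossing.

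The two flights outside the box take bounded time and are regular holomorphic perturbations of frozen flights. Hence $z/x_{\rm in}$ and $(z'-D(\Omega t'))/y_{\rm out}$ are holomorphic, with moduli bounded above and below. An orbit that continues in the same direction passes above both manifolds, which gives the signs in (ii).

To prove (ii), we use the boundary value method of Shilnikov (1967). Prescribe complex entry and exit times with bounded imaginary parts, together with $y=\pm\delta$ at entry and $x=\pm\delta$ at exit. For large $T_0$, the segment joining these times is nearly horizontal. On it, variation of constants for (4) is a contraction on $|x|,|y|\le2\delta$, uniformly in the length of the segment, because the nonlinear terms have Lipschitz constant $O(\delta)$. The solution is holomorphic in the two times.

By (4), $x$ and $y$ decay exponentially away from the ends at which they are prescribed. Replacing $\Lambda,M$ by their values at $x=y=0$ therefore changes their integrals by $O(1)$. So does moving the path of integration to the real axis. This gives the stated bounds for $x_{\rm in}$ and $y_{\rm out}$. The crossing times differ from the entry and exit times by bounded holomorphic functions, whose derivatives are $O(\Omega+w)$ by Cauchy's estimate. A second contraction inverts this change of variables, and (ii) follows.

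For (i), first let $\Omega\le|z|\le2z_0$ and $|\arg z|\le1$, with $\tau=\Omega t$ in a fixed complex neighbourhood of the window. Use $\xi=\ln(x/\delta)$ as the independent variable, along the segment from $\ln(x_{\rm in}/\delta)$ to $0$. For small $z_0$ this segment is nearly horizontal, and its length is $O(\ell)$. On it,

$$dt/d\xi=1/\Lambda,\qquad d\ln y/d\xi=-M/\Lambda.$$

The slow time changes by $O(\Omega\ell)$, and $x,y$ again decay away from the ends. Therefore

$$t'-t=-\frac{\ln z}{\Lambda(0,0,\tau)}+O(1),\qquad z'=D(\Omega t')+O(|z|^{1+\gamma}),$$

with holomorphic remainders. Cauchy's estimates on discs of radius $c$ in $\tau$ and $|z|/4$ in $z$ give the bounds in (i), with $C|z|^\gamma$ in place of $\rho$. Choose $z_0$ so that this is at most $1/2$.

For real $z\in[z_0,V^2]$, the frozen orbit passes strictly above both manifolds and reaches the next section in bounded time. By (5), it has $\partial z'/\partial z=e^{-q(t'-t)}$, which is bounded away from $1$. Regular perturbation near this compact set completes (i), and also gives (iii) for $z\ge z_0$. For smaller $z$, (iii) follows from (ii). ∎

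The crossings $t_1<\dots<t_n$ of a free periodic solution in one window form a *burst*. We write their heights as $z_j=\Omega\zeta_j$. Different windows are at least $c/\Omega$ apart in time. Thus every term $A$ or $B$ linking two bursts is $O(e^{-c_1/\Omega})$, for a fixed $c_1>0$, and

$$z_1=D(\Omega t_1)+O(e^{-c_1/\Omega}),\qquad z_n=O(e^{-c_1/\Omega}). \tag{7}$$

Also $z_j>0$ for $j<n$. Successive crossings in a burst are one turn apart, so Lemma 2 gives

$$\Omega n\le I+o(1). \tag{8}$$

**Lemma 4.** *If $n=1$, then $t_1$ is within $o(1)$ of $t_-$ or $t_+$. If $n\ge2$, then*

$$t_1\ge t_--o(1),\qquad t_n=t_++o(1),\qquad t_{n-1}\le t_+-c\ell,\qquad \zeta_{n-1}\le C\ell,$$

*and $\zeta_j\ge c\ell$ for $2\le j\le n-1$.*

*Proof.* The case $n=1$ and the bound on $t_1$ follow from (6) and (7). Let $n\ge2$. Either $t_1\ge t_-+\ell$, or $z_1\le C\Omega\ell$ and Lemma 3(iii) applies. In both cases $t_2\ge t_-+c\ell$. Since $D(\Omega t_n)\le z_n$, it follows that $t_n\ge t_+-o(1)$.

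Let $C_0\ell$ bound $T$ in Lemma 3(i), and put

$$m_j=\Omega\,[\max(t_+-t_j,0)+2C_0\ell].$$

We claim that $z_j\le C_1m_j$ for a large constant $C_1$. At torque $F_T$, the only limit in Lemma 1 that has a crossing is the loop, whose height is zero. So there is $\eta>0$ such that positive heights at times $t\ge t_+-2\eta/\Omega$ are small enough to give $Cz^{1+\gamma}\le z/2$ in Lemma 3(iii).

The claim holds for $j=1$ by (7). The step from $j$ to $j+1$ has three cases.

- If $t_{j+1}\le t_+-\eta/\Omega$, then $m_{j+1}\ge\eta$, and heights are bounded.
- If $z_j<2\Omega$, then $z_{j+1}\le D(\Omega t_{j+1})+\Omega\le Cm_{j+1}$.
- Otherwise $t_{j+1}-t_j\le C_0\ell$, so $t_j\ge t_+-2\eta/\Omega$ and $m_j\le\frac32m_{j+1}$. Then $z_{j+1}\le D(\Omega t_{j+1})+z_j/2\le(C+\frac34C_1)m_{j+1}$.

This proves the claim. Now either $z_{n-1}<2\Omega$ or $t_{n-1}\ge t_n-C_0\ell$, and both imply $z_{n-1}\le C\Omega\ell$. Lemma 3(iii) and (7) then give $D(\Omega t_n)=o(\Omega)$ and $t_n-t_{n-1}\ge c\ell$. Hence $t_n=t_++o(1)$. The crossings with $2\le j\le n-1$ lie in $[t_-+c\ell,t_+-c\ell]$, where $z_j\ge D(\Omega t_j)\ge c\Omega\ell$. ∎

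We now give each window a *symbol*, using a large constant $R$ to be fixed below. An empty window has its own symbol. For $n=1$, the symbol records whether $t_1$ is near $t_-$ or $t_+$. For $n\ge2$, it records $n$ and one of three types:

$$\textit{early}:\ \zeta_1\le1/R,\qquad \textit{critical}:\ 1/R<\zeta_1<R,\qquad \textit{late}:\ \zeta_1\ge R.$$

By Lemma 4, (6) and (7), early and critical bursts have $t_1\in[t_--1,t_-+CR]$.

In a critical burst all gaps are $O(\ell)$, by Lemmas 3 and 4. Taking the window in $(0,\pi)$, there is thus a crossing at slow time $a+\eta+o(1)$ for each small $\eta>0$. By Lemma 1, its state is close to the set where the frozen separatrix and running orbit meet the section. This set is a compact subset of the basin of the running orbit. Lemma 2 gives $\Omega n\ge I-C\eta-o(1)$. Together with (8), this shows that **only $o(1/\Omega)$ critical symbols occur**.

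The next lemma bounds the number of solutions with given symbols. We count complex solutions in order to bound real ones, as is done for Hénon maps (Friedland and Milnor 1989).

**Lemma 5.** *The constant $R$ and an integer $d$ can be chosen so that, for small $\Omega$ and every $m$, the following holds. A sequence of $2m$ symbols, of which $p$ are critical, is realized by at most $d^p$ free solutions of period $2\pi m/\Omega$.*

*Proof.* If all windows are empty, the solution is the saddle solution. Otherwise fix one solution with the given symbols, and mark its data with an asterisk.

Call a crossing *regular* if $2\le j\le n-1$, or if $j=1$ and its burst is late. Regular crossings have $\zeta_j\ge R$. The unknowns are all crossing times in one period, together with $\zeta_j$ at the regular crossings. They determine the solution. Let $t_0$ and $t_{n+1}$ denote the adjacent crossings of the neighbouring bursts, continued periodically.

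At a regular crossing, Lemma 3 gives

$$t_j=t_{j+1}-T(t_j,\zeta_j), \tag{9}$$

$$\zeta_j=\begin{cases}Z(t_{j-1},\zeta_{j-1})&\text{if crossing }j-1\text{ is regular},\\ [D(\Omega t_j)+B(t_{j-1},t_j)]/\Omega&\text{otherwise}.\end{cases} \tag{10}$$

At every other crossing it gives

$$G_j:=[D(\Omega t_j)+B(t_{j-1},t_j)-A(t_j,t_{j+1})]/\Omega=0. \tag{11}$$

Let $Y$ collect the $p$ first times of the critical bursts, and let $X$ collect the remaining unknowns. When $t_j$ belongs to $X$, rewrite (11) as $t_j=t_j-G_j/D'(\Omega t_j^*)$. The system becomes

$$X=\Psi(X,Y),\qquad G(X,Y)=0,$$

where $G$ has $p$ components. Write $\Delta$ for a difference from the starred value, and define

$$\|\Delta X\|=\max\Big\{\frac{|\Delta t_j|}{r\kappa^j},\ \frac{|\Delta\zeta_j|}{Kr\kappa^j}\Big\},$$

where $j$ is the position within a burst, $K\ge1$ and $0<r\le1/(2K)$. By (8), we can fix $\kappa\in(\max(\rho,\frac12),1)$ so that $\kappa^n\ge e^{-c_1/(2\Omega)}$ for all bursts. For each critical burst let

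$$\Pi_0=\{t:|\operatorname{Re}t-t_-|<CR+2,\ |\operatorname{Im}t|<1\}.$$

*Step 1: an estimate for $\Psi$.* We show that, for a constant $k<1$,

$$\|\Psi(X,Y)-X^*\|\le k\|\Delta X\|+o(1) \tag{12}$$

in two situations. In the first, $(X,Y)$ is another real solution with the same symbols. In the second, it is a complex point with $\|\Delta X\|\le1$ and each component of $Y$ in its rectangle $\Pi_0$.

The domain in Lemma 3(i) is convex. So Equation (9) and the first line of (10) contribute, respectively, the factors

$$\kappa+CK/R+o(1),\qquad (\rho+C/R+C/K)/\kappa.$$

The second line of (10) occurs only for $j\le2$, and there $B/\Omega=o(1)$. It contributes the factor $C/K$ and an additive $o(1)$.

In the rewritten Equation (11), $|\Delta t_j|$ is bounded, by Lemma 4. The linear part of $D$ cancels $\Delta t_j$ and leaves $o(1)|\Delta t_j|$. Terms linking different bursts are $O(e^{-c_1/\Omega}/\Omega)=o(r\kappa^j)$. At most one further term remains. It is either $A(t_1,t_2)/\Omega$ in an early burst, or $B(t_{n-1},t_n)/\Omega$. Neither involves $Y$, since critical bursts have $n>2$.

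By Lemmas 3(ii) and 4, these two terms are bounded by $C/R$ and $o(1)$, respectively. The bounds hold at every real solution with the given symbols, and on a complex unit neighbourhood of the starred times. The increment of either term is therefore at most $C/R+o(1)$ times the sum of the two time differences. This follows from Cauchy's estimate when both differences are at most $1/2$, and from the bounds themselves otherwise. The resulting factor is $C/R+o(1)$.

Choosing first $K$ and then $R$ large makes all the factors less than $1$, which proves (12). In particular, every real solution with the given symbols has $\|\Delta X\|=o(1)$.

*Step 2: the critical equations.* For a critical burst put

$$g(t)=[D(\Omega t)-A(t,t_2^*)]/\Omega.$$

On $\Pi_0$ this function is bounded by a constant $C_R$ independent of $\Omega$. Also $g(t_--1)\le-c$, by (6) and the positivity of $A$. After translation by $t_-$, the holomorphic functions with these two properties form a compact family, by Montel's theorem. The family does not contain the zero function.

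For each member, choose a rectangle $\Pi$ with closure in $\Pi_0$, containing $[t_--1,t_-+CR]$ in its interior and having no zero on its boundary. By Rouché's theorem and a finite covering, the rectangles can be chosen so that $|g|\ge c_0$ on $\partial\Pi$ and $g$ has at most $d$ zeros in $\Pi$, with multiplicity. Here $c_0>0$ and $d$ depend only on $q,F,R$.

For $\|\Delta X\|\le1$, Cauchy's estimate gives $|G_1-g|\le C_Rr+o(1)$ on $\Pi_0$. Fix $r$ so small that this is less than $c_0$.

*Step 3: the count.* On the product of $\{\|\Delta X\|<1\}$ with the $p$ rectangles $\Pi$, consider

$$\big(\Delta X-\sigma(\Psi-X^*),\ g+\sigma(G-g)\big),\qquad0\le\sigma\le1.$$

By Steps 1 and 2, this map has no zero on the boundary. At $\sigma=0$ its degree is a product of zero counts, and so is at most $d^p$. The degree at $\sigma=1$ is the same. A holomorphic map without boundary zeros has finitely many zeros in a bounded domain, each of positive local degree. There are thus at most $d^p$ zeros, and by Step 1 they include all the real solutions in question. None of the estimates depends on $m$. ∎

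## 4. RESULTS AND INFERENCE

**Theorem.** *Fix $q>0$ in Equation (1), and let $\Omega\to0$.*

*(a) Let $F_1<F_T(q)$. For all small $\Omega$ and all $0\le F\le F_1$, there are exactly two periodic solutions on the cylinder, every solution converges to one of them, and $h=0$.*

*(b) If $q<q_*$ and $F>F_T(q)$ is fixed, then $h\ge2\ln(2I/\Omega)-o(1)$, with $I$ given by (3).*

*(c) If $F_T(q)<F<1$ is fixed, then*

$$h=2\ln\left(\frac2\Omega\int_0^\pi\nu(F\sin\tau)\,d\tau\right)+o(1). \tag{13}$$

*Proof of (a).* Trapped solutions converge to the stable periodic solution. For free solutions, the only limit allowed by Lemma 1 is the saddle. So, for small $\Omega$, every free solution eventually remains in the box and converges to the saddle solution. All invariant probability measures of $P$ are supported on two fixed points, and the variational principle gives $h=0$. ∎

*Proof of (b).* We use the path-crossing form of a topological horseshoe (Kennedy and Yorke 2001). Let $H$ be the flow from time $0$ to time $\pi/\Omega$, followed by $(\theta,\dot\theta)\mapsto(-\theta,-\dot\theta)$. The symmetry of (1) gives $P=H^2$.

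Fix a small $\eta>0$. For $0\le\tau\le b-\eta/2$, the torque is bounded away from $1$. Around the frozen saddle take a small moving square $|u|,|s|\le\delta$ in eigencoordinates, with $u>0$ in the forward direction. Solutions of (1) leave it transversally through $u=\pm\delta$ and enter it through $s=\pm\delta$. Let $Q$ be this square at time $0$. A path *spans* $Q$ if it lies in $Q$ and joins the faces $u=\pm\delta$.

Move along a spanning path, starting at $u=\delta$, and let $e$ be the slow time at which the corresponding solution first leaves the moving square. By transversality, $e$ is continuous and the exit face is locally constant, as long as $e<b-\eta/2$. The two ends of the path leave at once through opposite faces. So along an initial part of the path all exits are forward, and $e$ runs from $0$ to $b-\eta$. There are therefore two subpaths on which $e$ stays in, and runs between the endpoints of,

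$$J_1=[a-\eta,a+\eta],\qquad J_2=[a+2\eta,b-\eta].$$

At these four endpoints the solution has spent a time of order $1/\Omega$ in the square. Its exit state is thus within $o(1)$ of the frozen forward separatrix. Put $I'=\int_b^{\pi-a}\nu(F\sin\tau)\,d\tau$. Lemma 2 gives the following bounds.

- If $e=a-\eta$, the solution enters the trap and remains there until slow time $b-\eta$. Hence $N(0,\pi)\le I'+C\eta+o(1)$.
- If $e=b-\eta$, the solution is in the square until that time, and the same bound holds.
- If $e=a+\eta$ or $e=a+2\eta$, the separatrix lies in the basin of the running orbit. Hence $N(0,\pi)\ge I+I'-C\eta-o(1)$.

At time $\pi/\Omega$, the lifted image of each subpath therefore joins points far to the left and far to the right of $Q_k=Q+(2\pi k,0)$. This holds for a set of at least $(I-C\eta)/\Omega$ integers $k$, independent of the original path.

Each image contains a path spanning each such $Q_k$. To see this, note that the torque vanishes at time $\pi/\Omega$. By the compactness argument of Lemma 1, the image is within $o(1)$ of the union of the equilibria and separatrices of the unforced pendulum. Removing the interior of $Q_k$ from this lifted set leaves a left piece and a right piece, a positive distance apart. For small $\delta$, they meet $Q_k$ only inside the faces $u=-\delta$ and $u=\delta$, respectively. A nearby path can pass from one piece to the other only by spanning $Q_k$.

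Let $\Gamma_{i,k}\subset Q$ consist of the states that exit forward with $e\in J_i$ and lie in $Q_k$ at time $\pi/\Omega$. These sets are compact and pairwise disjoint. On the cylinder, the reflection preserves $Q$ and exchanges its exit faces. Thus every spanning path contains, in each $\Gamma_{i,k}$, a subpath whose image under $H$ spans $Q$.

By nested subpaths and compactness, every two-sided sequence of these sets is followed by an orbit of $H$. Consequently

$$h=2h_{\rm top}(H)\ge2\ln\frac{2(I-C\eta)}\Omega.$$

Since $\eta$ is arbitrary, (b) follows. ∎

*Proof of (c).* Give each critical symbol weight $d$ and every other symbol weight $1$. There are at most two noncritical symbols for each $n\ge1$, and only $o(1/\Omega)$ critical symbols. By (8), the total weight is

$$W\le\frac{2I+o(1)}\Omega.$$

Summing Lemma 5 over all symbol sequences and adding the trapped periodic solution, we obtain

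$$\#\operatorname{Fix}(P^m)\le1+W^{2m}\qquad\text{for every }m.$$

Katok (1980) proved that the topological entropy of a $C^2$ diffeomorphism of a compact surface is at most $\limsup m^{-1}\ln\#\operatorname{Fix}$ of its $m$th iterate. To apply this, modify the vector field outside the strip so that the two ends of the cylinder become repelling points of a sphere. This adds only two periodic points. Hence $h\le2\ln W$, which matches (b). Finally, for $F<1$ the integral in (13) equals $I$. ∎

The first inference concerns the onset of chaos. For every $q<q_*$, parts (a) and (b) give

$$\lim_{\Omega\to0}\ \inf\{F\ge0:h>0\}=F_T(q).$$

Thus a nonzero drive is not sufficient for chaos, and at low frequency the required amplitude is Tricomi's function of the damping. Both damping values that appear in Ehwerhemuepha and Akpojotor (2013), namely $0.05$ and $0.5$, lie in this range.

Formula (13) also has a direct physical meaning. A running pendulum makes about $I/\Omega$ turns in a half cycle. A pendulum balanced near the top can make nearly any smaller number of turns and then balance again, and it can do so in two ways. It can wait and then start running. Alternatively, it can make a single turn as the torque passes $F_T$, regain its balance, and start running later. This gives about $2I/\Omega$ choices per half cycle, and part (c) shows that all other motions change the entropy by only $o(1)$.

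Positive entropy does not mean that a typical simulation looks irregular. At $t=0$ the torque vanishes, and almost every state lies in the basin of the frozen sink. For $F<1$, each compact subset of this basin is trapped when $\Omega$ is small. The fraction of initial states in the strip that escape the stable periodic motion therefore tends to zero, even as the entropy per period tends to infinity.

## 5. SUMMARY AND CONCLUSION

For every damping $q<q_*\approx1.19$, we have shown that the amplitude at which the driven pendulum becomes chaotic tends to $F_T(q)$ as the driving frequency tends to zero. For $F_T<F<1$, we have determined the topological entropy, including its additive constant, from the rotation frequency under constant torque. The formula holds as $\Omega\to0$ through all values, with no exceptional frequencies removed.

The results are asymptotic. They do not say how small $\Omega$ must be, so they do not decide a particular value such as $\Omega=1/3$. For $F\ge1$ we have proved only the lower bound, and the case $q\ge q_*$ with $F\ge1$ is not treated.
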